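# One-way definability of two-way transducers is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deciding whether a functional two-way transducer has an equivalent one-way transducer is PSPACE-complete. The result extends from functions to finite-valued relations. When an equivalent one-way transducer exists, we construct one with $2^{2^{O(n)}}$ states from an $n$-state two-way transducer, for a fixed output alphabet and bounded transition outputs. This is optimal up to the constant in the top exponent. Deciding whether a two-way transducer defines a subsequential function is also PSPACE-complete.

## 1. Previous and new results

A two-way transducer is *one-way definable* if some nondeterministic one-way transducer defines the same relation. It is *finite-valued* if the number of outputs per input is bounded by a constant.

**Previous results.**

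- Filiot, Gauwin, Reynier and Servais [1] proved that one-way definability is decidable for functional transducers, by a non-elementary procedure. They proved PSPACE-hardness, even for deterministic transducers. They left open the exact complexity and the extension to relations.
- Baschenis, Gauwin, Muscholl and Puppis [2] gave a 2EXPSPACE algorithm and a triply exponential construction, both one exponential better for sweeping transducers. They also proved a doubly exponential lower bound on the size, and undecidability for arbitrary relations.
- Muscholl and Puppis [3] used a Ramsey bound of Jecker [4] to save one exponential for general functional transducers. This gives EXPSPACE and size $2^{2^{\mathrm{poly}(|T|)}}$. (The application is reported in [4]; I quote the resulting bounds from memory.)

These are the best bounds I know. I know of no earlier result on one-way definability in the finite-valued case.

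**New results.** Let $T$ be a two-way transducer with $n$ states and output alphabet $\Gamma$, whose transitions each output at most $\ell\ge1$ letters.

**Theorem 1.** One-way definability of finite-valued two-way transducers is PSPACE-complete. The same holds for functional and for deterministic two-way transducers.

Finite-valuedness can itself be tested in PSPACE [5]. No bound on the number of values has to be supplied.

**Theorem 2.** If $T$ is finite-valued and one-way definable, one can construct in doubly exponential time an equivalent one-way transducer with at most
$$2^{\,\ell^2\log(2\ell|\Gamma|)\cdot 2^{O(n)}}$$
states. For some deterministic transducers over fixed alphabets with $\ell=1$, $2^{2^{\Omega(n)}}$ states are necessary.

The new part of Theorem 2 is the upper bound, whose top exponent is linear in $n$. The lower bound is a variant of the example in [2].

**Theorem 3.** Deciding whether a two-way transducer defines a subsequential function is PSPACE-complete.

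Decidability of this last problem is Theorem 2 of [1]. The question of a better algorithm is raised in [2].

**Method.** The principle that output produced out of order must be periodic comes from [1, 2]. We turn it into a divisibility condition on path weights in a graph of exponential size, which gives the PSPACE bound. For the size bound we replace Ramsey arguments by a rank argument over $\mathbb F_2$. Its parity count is borrowed from the Cut&Count and rank-based methods for connectivity problems [6, 7].

## 2. Preliminaries

### Transducers and runs

The tape is $a_1\cdots a_m={\vdash}w{\dashv}$. A transition reads the current cell, outputs a word, changes state, and moves left or right. The machine starts on $\vdash$ in an initial state and never moves left from $\vdash$. It accepts by moving right from $\dashv$ into a final state. A one-way transducer only moves right. A function is *subsequential* if a deterministic one-way transducer computes it.

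The model of [1] has no endmarkers, but our results cover it. Endmarkers can be added with $O(1)$ extra states. Conversely, on nonempty inputs a nondeterministic one-way transducer can merge its endmarker outputs into its first and last ordinary transitions.

*Cut* $i$, for $0\le i\le m$, lies just after cell $i$. A move across cut $i$ in direction $d$ into state $q$ is the *crossing* $(i,q,d)$. The start counts as a rightward crossing of cut $0$. A computation is thus a walk whose vertices are crossings. Its edges, called *steps*, are applications of transitions. Each step belongs to the cell it reads.

From now on $T$ is finite-valued. If an accepting computation repeats a crossing, the part in between has empty output, since otherwise iterating it would give infinitely many outputs. That part can be deleted. We therefore reserve the word **run** for accepting computations of $T$ with no repeated crossing.

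In a run, each cut is crossed rightwards at most $n$ times, and each cell has at most $2n$ steps. Put
$$L=2n\ell,\qquad E=144^nL,\qquad B=8E^2 .$$
The *origin* of an output position is the cell of the step that emits it. Each cell is the origin of at most $L$ positions.

### Marks and crossing sequences

We may *mark* some output positions of a run. The *phase* of a crossing or an output position is the number of marks emitted strictly before it. With two marks $s<t$ in an output $y$, the numbers of positions of phases $0,1,2$ are $s$, $t-s$ and $|y|-t$.

For $\kappa\in\{0,1,2\}$, let $G_\kappa$ be the following crossing-sequence graph.

- A **vertex** describes a cut. It records whether the cut is first, interior or last. It gives the chronological list of triples (state, direction, phase) at the cut, with no pair (state, direction) repeated. It also records the $\kappa$ letters carried by the marks, and this record is constant along edges.
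- An **edge** describes a cell. It gives the tape symbol and the chronological list of the cell's steps, with their marks. The first step enters from the left and the last exits to the right. Each step after the first enters on the side where its predecessor exited. The steps use exactly the crossings listed in the two end vertices, in the listed order. The phase rises by one at each mark, and each mark carries its recorded letter.
- **Sources** describe cut $0$, with a single crossing, an initial state and phase $0$. **Sinks** describe cut $m$, with a single crossing, a final state and phase $\kappa$.

By the standard crossing-sequence argument [8, §2.6], source–sink paths correspond exactly to runs with $\kappa$ marks. Paths in $G_\kappa$ may repeat vertices.

Vertices and edges have descriptions of polynomial size, checkable in polynomial time. Fix a bound $N=2^{\mathrm{poly}(|T|)}$ on the number of vertices of each $G_\kappa$.

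The *$j$-weight* $\mathrm{wt}_j$ of an edge is the number of phase-$j$ positions it emits. It is at most $L$, and weights add along paths. A vertex is *$j$-productive* if it lies on a closed walk of positive $j$-weight. It then lies on such a walk of length at most $2N$: go to a positive edge by a shortest path, and return by a shortest path.

**Fact A.** If a path has $j$-weight at least $LN$, then one of its edges of positive $j$-weight lies on a closed walk.

Indeed, the path has $N$ such edges. Among the start of the first and the ends of all $N$, two vertices coincide.

### Two standard tools

A word $z$ has *period* $p\ge1$ if $z[i]=z[i+p]$ whenever both sides are defined.

**Fact B.** If $z$ has period $q$, and some factor of $z$ of length at least $p+q$ has period $p$, then $z$ has period $p$.

By the Fine–Wilf theorem, the factor has period $\gcd(p,q)$. It contains a full $q$-period of $z$, so $z$ has period $\gcd(p,q)$ too.

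**Weber's theorem** [9]. Every finite-valued one-way transducer is equivalent to a finite union of unambiguous one-way transducers.

## 3. The characterization and the algorithm

Call a source–sink path of $G_2$ *inverted* if

1. its two marked letters differ, and
2. it visits a $2$-productive vertex and, then or later, a $0$-productive vertex.

So a loop on the left can add output after both marks, and a loop on the right can add output before both. Let
$$\Delta=\{\mathrm{wt}_1(P): P\text{ is inverted}\}.$$
This is the set of distances between the marks of inverted paths. Its elements are positive integers.

A factor $y[s..t]$ of the output of a run is *$h$-deep* if, for some cut $i$,

- at least $h$ positions before $s$ have origin $>i$, and
- at least $h$ positions after $t$ have origin $\le i$.

Let $S(h)$ be the statement: *in every run, every $h$-deep factor has a period at most $h$.* Note that $S(h)$ implies $S(h')$ for $h'\ge h$.

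**Theorem 4.** For finite-valued $T$, the following are equivalent.

- (a) $T$ is one-way definable.
- (b) Some integer $M\ge1$ has no multiple in $\Delta$.
- (c) $S(h)$ holds for some $h$.
- (d) $S(B)$ holds.

We prove (a)⇒(b)⇒(c) here, (c)⇒(d) in Section 4, and (d)⇒(a) in Section 5.

**Proof of (a)⇒(b).** By Weber's theorem, $T$ is equivalent to a finite union of unambiguous one-way transducers. Let $c\ge1$ bound the lengths of their transition outputs. Choose $\eta\ge1$ such that, for every word $u$, the words $u^\eta$ and $u^{2\eta}$ induce the same reachability relation in each of them.

Consider an accepting computation of one of these transducers on a tape $x(u^\eta)^rz$ with $r\ge2$. Let $q_0,\dots,q_r$ be its states at the boundaries of the blocks $u^\eta$. For $0<i<r$, the choice of $\eta$ gives computations from $q_0$ to $q_i$ on $u^\eta$, and from $q_i$ to $q_r$ on $(u^\eta)^{r-1}$. Unambiguity forces $q_i=q_1$. It also forces the $r-2$ middle blocks to be traversed identically. Hence the output has the form
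$$\alpha\beta^{r-2}\gamma,\qquad |\alpha|\le c|xu^\eta|,\quad |\beta|\le c\eta|u|,\quad |\gamma|\le c|u^\eta z|. \tag{1}$$

Put $M=(2c\eta N)!$, and suppose that an inverted path has $1$-weight divisible by $M$. At its two productive vertices, take closed walks of length at most $2N$, of positive $2$-weight and positive $0$-weight respectively. Let $u$ and $u'$ be the words they read.

Insert $aM$ copies of the first walk and $bM$ copies of the second. We obtain a marked run on a tape
$$x\,u^{aM}\,x'\,u'^{\,bM}\,x'',$$
where $x,x',x''$ do not depend on $a,b$. Its output $y$ and its marks $s<t$ satisfy
$$y[s]\ne y[t],\qquad M\mid t-s,\qquad s>b,\qquad |y|-t\ge a .$$

Choose first $b=c|xu^\eta|$ and then $a=2+c|u^\eta x'u'^{\,bM}x''|$. One of the unambiguous transducers outputs $y$ on this tape. Since $\eta\mid M$, the word $y$ has the form (1), and both marks lie inside $\beta^{r-2}$. So $1\le|\beta|\le2c\eta N$. Thus $|\beta|$ divides $M$, and hence divides $t-s$. This gives $y[s]=y[t]$, a contradiction. ∎

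**Proof of (b)⇒(c).** We show that every $LN$-deep factor has period $M$, which gives $S(\max(LN,M))$.

Suppose a factor is $LN$-deep at cut $i$ and has different letters at positions $s$ and $s+M$. Mark these positions and consider the resulting path in $G_2$. Its part before cut $i$ has $2$-weight at least $LN$. Its part after cut $i$ has $0$-weight at least $LN$. By Fact A the path is inverted. So $M\in\Delta$, a contradiction. ∎

**Lemma 5.** Condition (b) fails if and only if there are an inverted path $P$ and a closed walk of length at most $N$ through a vertex of $P$, such that the $1$-weight $e$ of the walk is positive and divides $\mathrm{wt}_1(P)$.

*Proof.* Given $P$ and the walk, inserting copies of the walk keeps $P$ inverted. So $\Delta$ contains every multiple of $e$ that is at least $\mathrm{wt}_1(P)$. In particular, it contains $M\cdot\mathrm{wt}_1(P)$ for every $M\ge 1$.

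Conversely, if (b) fails, some inverted $P$ has $1$-weight a positive multiple of $(LN)!$. By Fact A, one of its edges of positive $1$-weight lies on a closed walk, hence on a simple cycle. This cycle has length at most $N$ and $1$-weight $e\in[1,LN]$. So $e$ divides $\mathrm{wt}_1(P)$. ∎

**Proof of Theorem 1, given Theorem 4.** The following nondeterministic procedure accepts exactly when (b) fails.

1. Guess vertices $v_0,v_1,v_2$ of $G_2$ and an integer $e\in[1,LN]$ in binary.
2. Guess, edge by edge, closed walks of length at most $2N$ showing that $v_0$ is $0$-productive and $v_2$ is $2$-productive.
3. Guess a closed walk at $v_1$ of length at most $N$ and $1$-weight $e$.
4. Guess a source–sink path with different marked letters that visits all three vertices, with a visit to $v_2$ no later than a visit to $v_0$. Check that its $1$-weight is $0$ modulo $e$.

The procedure stores a constant number of vertices, edges and counters, each of polynomially many bits. By Savitch's theorem and closure under complement, one-way definability is in PSPACE. Hardness, already for deterministic transducers, is proved in [1]. ∎

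## 4. Reducing depth and period to $2^{O(n)}$

There can be $2^{\Theta(n\log n)}$ crossing sequences, which is too many for Theorem 2. We therefore forget the order of the crossings, as Kapoutsis [10] does for automata. Splicing at such cuts can create disconnected cycles and so lose output. A rank argument will find a splice that creates none.

### Two lemmas on runs

The *stretch* of an output factor is the part of the run from the step emitting its first letter to the step emitting its last letter. Its *span* is the interval of cells to which the steps of the stretch belong.

**Lemma 6 (windows).** Take $16n$ disjoint output factors, each of length at least $\ell$, and a set $X$ of output positions. The span of one of these factors contains the origins of at most $|X|/4$ members of $X$.

*Proof.* A step lying in three of the stretches would emit the whole middle factor and two more letters. This exceeds $\ell$. So each step lies in at most two stretches, and each cell lies in at most $4n$ spans. Now average over the $16n$ factors. ∎

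For a run with at least one mark, call the factor from the first mark to the last mark its *core*.

**Lemma 7 (doubling).** Let $\rho$ be a run with one to four marks. Let $I$ be an interval of cells containing no endmarker and no origin of a mark. Suppose at least $E$ positions of phase $j$ have origin in $I$. Then there is an interval $J\subseteq I$ with the following properties.

1. Replacing the cells of $J$, with all their steps, by two consecutive copies gives a run $\rho'$. Every output position, and every copy of one, keeps its phase.
2. The number of phase-$j$ positions increases by some $e$ with $1\le e\le E$.
3. An output factor whose span avoids $I$ remains contiguous in $\rho'$. If it lay in the core, it still does.
4. If the core of $\rho$ is $h$-deep, then so is the core of $\rho'$.

*Proof.* The *profile* of a cut is the partial map sending (state, direction) to the phase of that crossing. There are at most $6^{2n}=36^n$ profiles.

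Let $K=144^n$. Since $E=KL$, at least $K$ cells of $I$ emit a phase-$j$ position. Let $c_1<\dots<c_K$ be the first $K$ of them. Among the $K+1$ cuts $c_1-1,c_1,\dots,c_K$, there is a set $C$ of more than $4^n$ cuts with the same profile. Let $V$ be the domain of this profile, so $|V|\le2n$.

For $g,h\in C$, form a graph $\rho[g,h]$ from two parts. The *left part* consists of the steps in cells $\le g$. The *right part* is a disjoint copy of the steps in cells $>h$. Identify the crossings at cut $g$ of the left part with those at cut $h$ of the right part, according to their names in $V$.

Every vertex other than the start and the end has indegree and outdegree $1$. So $\rho[g,h]$ consists of one start-to-end path and some number $\nu(g,h)$ of cycles. Clearly $\nu(g,g)=0$.

Consider colourings of vertices by $0$ and $1$ that are constant along steps. For $X\subseteq V$, define:

- $\lambda_g(X)=1$ if the left part has such a colouring in which the start has colour $0$ and the members of $V$ of colour $1$ are exactly those of $X$;
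- $\mu_h(X)=1$ if the right part has such a colouring in which the members of $V$ of colour $1$ are exactly those of $X$.

Otherwise these values are $0$. Every component of either part meets $V$, so the colourings are unique when they exist. Counting the colourings of $\rho[g,h]$ in which the start has colour $0$ gives
$$\sum_{X\subseteq V}\lambda_g(X)\,\mu_h(X)=2^{\nu(g,h)} .$$

Hence the matrix $\big(2^{\nu(g,h)}\bmod 2\big)_{g,h\in C}$ has rank at most $2^{|V|}\le4^n<|C|$ over $\mathbb F_2$. Its diagonal entries are $1$, so it cannot be triangular. Therefore $\nu(g,h)=0$ for some $g>h$.

For this pair, $\rho'=\rho[g,h]$ is a run, in which $J=\{h+1,\dots,g\}$ is doubled. The inherited phase labels agree at the seam, start at $0$, and rise exactly at the marks. No mark is duplicated. So the labels are the true phases, which proves 1.

The interval $J$ contains between $1$ and $K$ cells that emit phase-$j$ positions, which proves 2.

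A stretch whose span avoids $I$ lies on one side of $J$, so it is still a subpath of $\rho'$. Whether an unmarked position lies in the core depends only on its phase. This proves 3.

For 4, identify the old cells with new ones, using the first copy of $J$. This preserves phases and the order of cells, so the old positions still witness the depth. ∎

### Bounding the period

**Lemma 8.** If $S(H)$ holds for some $H$, then there is $H'$ such that every $H'$-deep factor of every run has a period at most $E$.

*Proof.* We may assume $H\ge\ell$. Put $D=64nH+12E$ and $H'=H+D$. An $H'$-deep factor can be extended by $D$ positions to the right and remain $H$-deep. So it suffices to treat an $H$-deep factor $z$ with $|z|\ge D$. Let $p\le H$ be its least period.

Split the first $32nH$ positions of $z$ into $16n$ windows of length $2H$. Do the same with the last $32nH$ positions. Let $X$ be the set of remaining positions of $z$, so $|X|\ge12E$. By Lemma 6, choose a window $W_1$ in the first group and a window $W_2$ in the last, such that each span contains the origins of at most $|X|/4$ members of $X$.

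Mark both ends of $z$ and the first positions of $W_1$ and $W_2$. Coinciding marks count once. All members of $X$ now have the same phase $j$.

Discard the endmarker cells, the two spans, and the origins of the two ends of $z$. At most five intervals of cells remain. They contain the origins of at least $|X|/2-4L\ge5E$ members of $X$. So Lemma 7 applies to one of them, with phase $j$.

The new core $z'$ is $H$-deep and contains $W_1$ and $W_2$. The distance between the first positions of these windows has changed from some $d$ to $d+e$, where $1\le e\le E$. By $S(H)$, the word $z'$ has a period at most $H$. It contains $W_1$, which has length $2H$ and period $p$. By Fact B, $z'$ has period $p$.

Let $\pi_1,\pi_2$ be the length-$p$ prefixes of $W_1,W_2$. In $z$, we see that $\pi_2$ is the rotation of $\pi_1$ by $d$. In $z'$, we see that it is the rotation by $d+e$. The word $\pi_1$ is primitive, because $p$ is the least period of $z$. Hence $p\mid e$, and so $p\le E$. ∎

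### Bounding the depth

**Proof of (c)⇒(d).** Take $H'$ from Lemma 8. Let $z$ be a factor of an output $y$ that is $B$-deep at cut $i$. If $|z|\le B$, it trivially has a period at most $B$. So assume $|z|>B\ge32nE$.

Choose a set $X_r$ of $B$ positions before $z$ with origin $>i$, and a set $X_l$ of $B$ positions after $z$ with origin $\le i$. By Lemma 6, $z$ has a factor $W$ of length $2E$ whose span contains the origins of at most $B/2$ members of $X_l\cup X_r$.

*Claim.* Let $1\le p\le E$, and let $s$ and $s+p$ be output positions inside $z$. Then some word $z'$ with a period at most $E$ contains $W$ as a factor, and contains the letters $y[s]$ and $y[s+p]$ at distance exactly $p$.

To prove the claim, mark $s$, $s+p$ and both ends of $z$. Discard the span of $W$. Also discard the endmarker cells, the origins of the ends of $z$, and the origins of $s,\dots,s+p$. These are at most $E+5$ single cells.

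The remaining cells to the left of cut $i$ form at most $E+5$ intervals. They contain the origins of at least
$$B/2-(E+5)L\ \ge\ (E+5)E$$
members of $X_l$, since $B/2=4E^2\ge(E+5)(E+L)$. So one of these intervals, $I_l$, contains the origins of at least $E$ positions of the last phase. Symmetrically, an interval $I_r$ of remaining cells to the right of cut $i$ contains the origins of at least $E$ positions of phase $0$.

Apply Lemma 7 to $I_l$ with the last phase $H'$ times, each time enlarging $I_l$ by the new copy. Then do the same for $I_r$ with phase $0$. The hypotheses persist because phases are preserved.

The final core $z'$ is $H'$-deep, so it has a period at most $E$. It still contains $W$. No position between the marks $s$ and $s+p$ was duplicated, so these marks are still at distance $p$. This proves the claim.

Applying the claim once, say with $p=1$, shows that $W$ has some period $p_0\le E$. Now apply it with $p=p_0$ and any admissible $s$. By Fact B the resulting $z'$ has period $p_0$, so $y[s]=y[s+p_0]$. Thus $z$ has period $p_0\le B$. ∎

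## 5. Constructing the one-way transducer

Assume $S(B)$. We prove (d)⇒(a), together with the upper bound in Theorem 2.

### Types

Write a word as $y=\mathrm{hd}(y)\,\mathrm{tl}(y)$, where $|\mathrm{hd}(y)|=\min(B,|y|)$. The *type* $\tau(y)$ consists of:

- the prefix of length $\min(2B,|y|)$ and the suffix of length $\min(B,|y|)$;
- $|y|\bmod B!$;
- the set of $p\le B$ that are periods of $\mathrm{tl}(y)$.

For a letter $a$, both $\tau(ay)$ and $\tau(ya)$ are computable from $a$ and $\tau(y)$. If $|y|<2B$, the type determines $y$. Otherwise only the last item needs checking:

- $\mathrm{tl}(ay)$ has period $p$ exactly when $\mathrm{tl}(y)$ does and $y[B]=y[B+p]$;
- $\mathrm{tl}(ya)$ has period $p$ exactly when $\mathrm{tl}(y)$ does and $a$ is the $p$-th last letter of $y$.

So equality of types is a congruence on $\Gamma^*$. There are at most $(|\Gamma|+1)^{3B}\,B!\,2^B$ types.

### A normal form at each cut

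A cut with $k\le n$ rightward crossings splits the output of a run as $x_1y_1\cdots x_ky_k$. The *left pieces* $x_j$ are emitted to the left of the cut, and the *right pieces* $y_j$ to the right. At cut $0$ we have $k=1$ and $x_1=\varepsilon$. At cut $m$ we have $k=1$ and $y_1=\varepsilon$.

**Lemma 9.** Let $c=\sum_j|x_j|$. There are words $z,u_1,\dots,u_k$ with
$$|z|=\max(0,c-3nB),\qquad \sum_j|u_j|\le4nB,$$
such that, whenever $\tau(\hat y_j)=\tau(y_j)$ for all $j$,
$$x_1\hat y_1\cdots x_k\hat y_k=z\,u_1\mathrm{tl}(\hat y_1)\cdots u_k\mathrm{tl}(\hat y_k). \tag{2}$$

*Proof.* We first obtain (2) with all $|u_j|\le3B$ and no condition on $|z|$.

Put $X_j=x_j\,\mathrm{hd}(y_j)$. Let $a$ be the least index with $\mathrm{tl}(y_a)\ne\varepsilon$, or $a=k$ if there is none. The type of a word determines its head and whether its tail is empty. So (2) holds with
$$z=X_1\cdots X_a,\qquad u_j=\varepsilon\ \ (j\le a),\qquad u_j=X_j\ \ (j>a).$$
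If $|x_j|<2B$ for all $j>a$, then all $|u_j|\le3B$ already.

Otherwise, let $b>a$ be the largest index with $|x_b|\ge2B$. Write $x_b=x'x''$ with $|x''|=B$, and put
$$Z(\hat y)=\mathrm{tl}(\hat y_a)\,X_{a+1}\mathrm{tl}(\hat y_{a+1})\cdots X_{b-1}\mathrm{tl}(\hat y_{b-1})\,x' .$$
In the actual run, $Z(y)$ is preceded by $\mathrm{hd}(y_a)$ and followed by $x''$. It is therefore $B$-deep. By $S(B)$, it is a prefix of $\pi^\infty$ for some word $\pi$ of length $p\in[1,B]$.

For $a\le j<b$, the word $\mathrm{tl}(y_j)$ has period $p$, and hence so does $\mathrm{tl}(\hat y_j)$. Either these two words are equal, or both have length at least $B$, the same first $p$ letters, and congruent lengths modulo $p$. Replacing one by the other inside a prefix of $\pi^\infty$ leaves a prefix of $\pi^\infty$. So $Z(\hat y)$ is a prefix of $\pi^\infty$ too.

From each of $X_{a+1},\dots,X_{b-1},x'$, delete the longest prefix whose length is divisible by $p$. This removes $rp$ letters in total, with $r$ independent of $\hat y$. The resulting word $Z'(\hat y)$ is again a prefix of $\pi^\infty$. Hence $Z(\hat y)=\pi^rZ'(\hat y)$.

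Append $\pi^r$ to $z$, and make the same deletions in $u_{a+1},\dots,u_b$. Then (2) still holds, and all $|u_j|\le3B$.

It remains to adjust $|z|$. Comparing lengths in (2) gives
$$|z|+\sum_j|u_j|=c+\sum_j|\mathrm{hd}(y_j)| .$$
So $|z|\ge c-3nB$. Move a suffix of $z$ to the front of $u_1$ so that $|z|=\max(0,c-3nB)$. The same length identity now gives $\sum_j|u_j|\le4nB$. ∎

### The transducer

An edge of $G_0$ determines a map $\theta$ that computes the right pieces at its left cut from the right pieces at its right cut. It concatenates these pieces with the outputs of the cell's steps, using each piece once and in order.

A **state** is a tuple $\sigma=(v,\tau_1,\dots,\tau_k,u_1,\dots,u_k)$. Here $v$ is a vertex of $G_0$ with $k$ rightward crossings, the $\tau_j$ are types, and the $u_j$ are words with $\sum_j|u_j|\le4nB$. A tuple of words $\hat y$ *fits* $\sigma$ if $\tau(\hat y_j)=\tau_j$ for all $j$. Put
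$$\Phi_\sigma(\hat y)=u_1\mathrm{tl}(\hat y_1)\cdots u_k\mathrm{tl}(\hat y_k).$$
This is the output still to be emitted if the right pieces turn out to be $\hat y$.

There is a **transition** from $\sigma$ to $\sigma'$ reading $a$ and emitting $o$, where $|o|\le L$, under the following condition. Some edge of $G_0$ reading $a$ joins their vertices, and its map $\theta$ satisfies, for every $\hat y$ fitting $\sigma'$,
$$\theta(\hat y)\text{ fits }\sigma\qquad\text{and}\qquad \Phi_\sigma(\theta(\hat y))=o\,\Phi_{\sigma'}(\hat y). \tag{3}$$

A state is **initial** if $v$ is a source and $u_1$ is the head determined by $\tau_1$. It is **final** if $v$ is a sink and $\tau_1=\tau(\varepsilon)$. In a final state the machine also emits $u_1$. We append this word to the transitions entering that state, which read $\dashv$.

**Soundness.** Take an accepting computation with states $\sigma_0,\dots,\sigma_m$ and outputs $o_1,\dots,o_m$. Its underlying edges form a run of $T$, with some output $y$. Let $y^{(i)}$ be the tuple of right pieces of this run at cut $i$.

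The tuple $y^{(m)}=(\varepsilon)$ fits $\sigma_m$, and $y^{(i-1)}=\theta_i(y^{(i)})$. By (3) and backward induction, each $y^{(i)}$ fits $\sigma_i$, and
$$y=\Phi_{\sigma_0}(y^{(0)})=o_1\cdots o_m\,\Phi_{\sigma_m}(\varepsilon).$$
The right side is exactly the word emitted.

**Completeness.** Given a run of $T$, apply Lemma 9 at each cut $i$. This gives a word $z_i$ and a state $\sigma_i$, whose types are those of the actual right pieces. Then $\sigma_m$ is final. Since $z_0=\varepsilon$, identity (2) shows that $\sigma_0$ is initial.

Let $\hat y$ fit $\sigma_i$. Then $\theta_i(\hat y)$ fits $\sigma_{i-1}$, because equality of types is a congruence. Interleaving the left pieces at cut $i-1$ with $\theta_i(\hat y)$ gives the same word as interleaving the left pieces at cut $i$ with $\hat y$. By (2),
$$z_{i-1}\,\Phi_{\sigma_{i-1}}(\theta_i(\hat y))=z_i\,\Phi_{\sigma_i}(\hat y).$$
The formula for $|z_i|$ gives $0\le|z_i|-|z_{i-1}|\le L$. Hence $z_i=z_{i-1}o_i$ with $|o_i|\le L$, and (3) holds.

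So we have an accepting computation over the given run. By the soundness argument, it emits the output of that run. This completes the proof of Theorem 4, and hence of Theorem 1.

**Size.** The graph $G_0$ has $2^{O(n\log(n+1))}$ vertices. So the number of states is $2^{O(nB\log(B|\Gamma|))}$. Since $B=32n^2\ell^2\,144^{2n}$, this is the bound in Theorem 2.

**Effectiveness.** The first condition in (3) is a computation on types. Both sides of the identity in (3) are computed from $\hat y_1\#\cdots\hat y_k\#$ by deterministic one-way transducers, because $\theta$ uses its arguments once and in order. These transducers have at most doubly exponential size, even after restriction to fitting tuples. They agree exactly when their union is functional, which can be tested in polynomial time [11]. Enumerating all candidate transitions therefore takes doubly exponential time. ∎

## 6. The matching size lower bound

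We use the counter language of [2]. Let $k\ge1$ and $r=2^k$. For $c=c_0\cdots c_{r-1}\in\{a,b\}^r$, put
$$w_c=c_0\,\mathrm{bin}(0)\;c_1\,\mathrm{bin}(1)\cdots c_{r-1}\,\mathrm{bin}(r-1),$$
where $\mathrm{bin}(j)$ has $k$ bits, least significant first. Let $f_k$ map $w_c$ to the reversal of $c$, and be undefined elsewhere. Its domain is finite, so it is one-way definable.

A deterministic two-way transducer with $O(k)$ states and $\ell=1$ computes $f_k$ as follows.

1. One pass checks the format, that the first counter is $0^k$, and that the last counter, and only the last, is $1^k$.
2. For each bit outside the last counter, the machine remembers the bit and the carry. It walks $k+1$ cells right, checks the corresponding bit of the next counter, and walks back.
3. A backward pass emits the letters $c_j$. The machine then moves to the right end and accepts.

Now take any one-way transducer for $f_k$, and fix an accepting computation on each $w_c$. Suppose the computations for $c=c'c''$ and $d=d'd''$, split into halves, are in the same state after $r/2$ blocks. Splicing them gives an accepting computation on $w_{c'd''}$. All outputs have length $r$, so both computations have emitted the same number $h$ of letters at that point.

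If $h\ge r/2$, the spliced output starts with the reversal of $c''$, so $c''=d''$. If $h<r/2$, it ends with the reversal of $d'$, so $c'=d'$.

Thus at most $2^{r/2}$ of the $2^r$ words share a middle state. At least $2^{r/2}=2^{2^{k-1}}$ states are needed. This completes the proof of Theorem 2. ∎

## 7. Subsequential functions

**Proof of Theorem 3.** The hardness reduction in [1] produces a function that is either empty or not one-way definable. So it also proves hardness here.

For the upper bound, first test functionality, which is in PSPACE [2]. Then test one-way definability by Theorem 1. Assume both tests succeed, and view the function $f$ of $T$ as a function of tapes.

We use Choffrut's theorem [12]. A trim functional one-way transducer defines a subsequential function exactly when it has the following *twinning property*. Suppose two initial computations on the same word emit $\alpha,\alpha'$ and reach states carrying loops on a common word, with outputs $\beta,\beta'$. Then $|\beta|=|\beta'|$, and if these words are nonempty, $\alpha\beta^\infty=\alpha'\beta'^\infty$.

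A *witness* consists of two source–sink paths on tapes $xz$ and $xz'$, together with closed walks reading a common word $u$ at the two vertices reached after $x$. It must be of one of two kinds.

- **(I)** The paths are in $G_0$, and the two walks emit different numbers of letters.
- **(II)** The paths are in $G_1$, have equal $0$-weights, and have different marked letters. Both walks have $0$-weight zero, and the first has positive $1$-weight.

We claim that a witness exists exactly when $f$ is not subsequential.

If $f$ is subsequential, then $f(xu^rz)$ and $f(xu^rz')$ agree after deleting suffixes of length bounded independently of $r$. A witness of kind (I) gives an unbounded length difference. A witness of kind (II) gives a mismatch at a fixed position, followed by unboundedly many letters. So neither kind exists.

If $f$ is not subsequential, twinning fails. So there are words such that, for all $r$,
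$$f(xu^rz)=\alpha\beta^r\gamma,\qquad f(xu^rz')=\alpha'\beta'^r\gamma',$$
where either $|\beta|\ne|\beta'|$, or $|\beta|=|\beta'|>0$ and $\alpha\beta^\infty\ne\alpha'\beta'^\infty$. Take runs of $T$ on these two tapes. View their parts on $u^r$ as one path in the synchronous product of the crossing-sequence graph with itself.

In the first case, the difference of the output lengths along this path is unbounded in $r$. For large $r$, a decomposition of the path into a simple path and cycles contains a cycle with nonzero difference. This gives a witness of kind (I).

In the second case, the two outputs differ at a fixed position $s$ for all large $r$. Mark this position in both runs. At most $2s$ product edges have positive $0$-weight in some component, while unboundedly many have positive $1$-weight in the first component. So, for large $r$, some subpath avoids the former edges and contains $N^2$ of the latter. The pigeonhole argument of Fact A gives a witness of kind (II). This proves the claim.

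To find a witness, guess the pair of vertices. Then guess the closed walks, which can be taken of length at most $2N^2$. Finally guess the two paths, synchronously on $x$ and then one after the other on $z$ and $z'$.

For kind (II), one counter tracks the difference of the $0$-weights, with its sign kept in the control state. This is a nonemptiness test for a one-counter automaton of exponential size, whose transitions can be generated in polynomial space. Shortest accepting computations of one-counter automata have length polynomial in the size of the automaton [13]. So the counter needs only polynomially many bits, and the whole test is in PSPACE. ∎
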